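\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{The equivalent heat conduction of an arbitrary cluster of moving cavities: a universal and optimal error estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation outside a cluster of cavities held at zero temperature. The cluster is an arbitrary closed subset of space-time, so nothing is assumed about the number, size, shape, separation or motion of the cavities. For every $h>0$ we construct, from the temperature of one reference experiment, an equivalent medium whose absorption is at most $h^{-2}$. It reproduces the temperature of every other experiment with a pointwise error $O(h)$. The estimate is uniform in time, and its constant involves only the dimension and the Lipschitz constant of the data. The order $h$ is optimal. As an application, we characterize all the media that moving cavities can generate in the limit, and we show that one experiment controls all the others with a H\"older estimate. We also give a local formula for the absorption. The proofs rest on a two-point inequality for the ratio of two temperatures and on a comparison argument that switches, point by point, between the true medium and the equivalent one.
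\end{abstract}

\section{Introduction}

Let $K$ be a closed subset of $\R^n\times\R$, let $L:=\partial_t-\Delta$, and consider the problem
\begin{equation}\label{bvp}
\begin{cases}
Lu=0 & \textrm{in } (\R^n\times(0,\infty))\setminus K,\\
u=0 & \textrm{on } K,\\
u=u_0 & \textrm{at } t=0.
\end{cases}
\end{equation}
The section of $K$ at time $t$ is the cluster of cavities present at that time. Sini and Wang \cite{SW} considered $M\sim a^{-1}$ identical cavities of size $a$, at rest and evenly distributed in a domain $\Omega\subset\R^3$. They showed that, outside $\Omega$ and up to an error $O(a^{1/3})$, this cluster acts as an absorbing potential, and they rewrote the resulting equation in terms of a heat conductivity $\sigma^2$. They mention denser clusters, clusters along surfaces and curves, and moving cavities as further directions. The question behind all of these is which clusters have an equivalent medium, and with what accuracy. We show that every cluster has one, at every resolution, with an accuracy that does not depend on the cluster.

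Since $K$ has no regularity, we define solutions probabilistically. Let $B_s$ be Brownian motion with generator $\Delta$, starting at $0$. For $X=(x,t)$ put $X_s:=(x+B_s,\,t-s)$. Given a bounded Lipschitz function $g$, set
\begin{equation}\label{def-wu}
w(X):=\mathbb P\big(X_s\notin K\ \textrm{for all } s\ge0\big),\qquad
u(X):=\E\big[g(x+B_t);\ X_s\notin K\ \textrm{for all } s\ge0\big],
\end{equation}
the latter for $t\geq0$. We call $w$ the \emph{reference temperature}. It is the temperature of a medium that was at temperature $1$ in the remote past. The function $u$ solves \eqref{bvp} with $u_0=g\,w(\cdot,0)$, and it is the classical solution when $K$ is smooth. We assume $w\not\equiv0$, since otherwise $u=0$. There are two main cases.
\begin{itemize}
\item[(A)] $K\subset\{t\ge0\}$. Then $w=1$ for $t<0$, and $u$ has the initial temperature $g$ outside the cavities.
\item[(B)] $K=D\times\R$ with $D$ compact and $n\ge3$. Then $1-w$ is the capacitary potential of $D$, and it does not depend on time.
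\end{itemize}
We also allow a bounded measurable potential $\mu\ge0$ in place of $K$. Then the indicator of the event in \eqref{def-wu} is replaced by $\exp(-\int_0^\infty\mu(X_s)ds)$, and $Lu+\mu u=0$. We write $\Phi(x,t):=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$ and $\Phi:=0$ for $t\le0$.

\begin{defn}\label{defn}
For $h>0$ let $\sigma$ be the bounded solution of $(1+h^2L)\sigma=w$ in $\R^{n+1}$, and define $q$ by
\begin{equation}\label{def-q}
\sigma=\Gamma_h*w,\qquad \Gamma_h:=h^{-2}e^{-t/h^2}\Phi,\qquad q:=\frac1{h^2}\Big(1-\frac w\sigma\Big).
\end{equation}
Let $V$ be the bounded solution of
\begin{equation}\label{eq-V}
LV+qV=0\quad\textrm{for } t>0,\qquad V(\cdot,0)=g\,\sigma(\cdot,0),
\end{equation}
and put $\rho:=V/\sigma$.
\end{defn}

We shall see that $0<\sigma\le1$, $|\nabla\sigma|\le C/h$ and $0\le q\le h^{-2}$. Since $L\sigma+q\sigma=0$, the function $\rho$ solves a conduction problem with conductivity and heat capacity both equal to $\sigma^2$:
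\begin{equation}\label{eq-rho}
\sigma^2\partial_t\rho-\nabla\cdot(\sigma^2\nabla\rho)=0\quad\textrm{in }\R^n\times(0,\infty),\qquad\rho(\cdot,0)=g.
\end{equation}
This problem has no cavities, and its coefficient does not depend on $g$. Here is the main theorem.

\begin{theorem}\label{Main}
There is a constant $C_n$, depending only on $n$, with the following property. For every closed set $K$ (or bounded potential $\mu\geq0$), every $h>0$ and every bounded Lipschitz function $g$,
\begin{equation}\label{main-est}
|u(x,t)-w(x,t)\,\rho(x,t)|\le C_n\,h\,\Lip(g)\qquad\textrm{for all } x\in\R^n,\ t\ge0.
\end{equation}
\end{theorem}

We have $w\rho=(1-h^2q)V$. The factor $1-h^2q$ is a corrector that vanishes on the cavities, and \eqref{main-est} holds up to their boundaries. Away from them the corrector can be dropped. For the point sources considered in \cite{SW} this gives the following statement.

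\begin{cor}\label{Cor}
Let $n\ge3$, $K\subset\{|x|\le1\}\times\R$, $|z^*|\ge3$ and $0<h\le1$. Let $G_K$ and $G_q$ be the Green functions with pole $(z^*,0)$ of the problem \eqref{bvp} and of the operator $L+q$. Then
\[
|G_K(x,t)-G_q(x,t)|\le C_n\,h\qquad\textrm{for } |x|\ge2,\ |x-z^*|\ge1,\ t>0.
\]
\end{cor}

No other choice of the potential or of the corrector improves the order in \eqref{main-est}.

\begin{theorem}\label{Optimal}
Let $K=\{x_1=0,\ t\ge0\}$, and let $u_\pm$ correspond to $g_\pm:=\min(1,\max(\pm x_1,0))$. There is $c_n>0$ such that the following holds for $0<h\le1$. Let $q$ be any measurable function with $0\le q\le h^{-2}$, let $V_\pm$ be the bounded solutions of $LV_\pm+qV_\pm=0$ with $V_\pm(\cdot,0)=g_\pm$, and let $\theta(x,t)$ be any function. Then
\[
\max_\pm\ \sup_{x\in\R^n,\ 1\le t\le2}|u_\pm-\theta V_\pm|\ge c_nh.
\]
\end{theorem}

Next we describe all the media that can appear as limits in case (A). Let $\mathcal W$ be the set of measurable functions $w:\R^{n+1}\to[0,1]$, identified almost everywhere, such that $w=1$ for $t<0$ and $Lw\le0$ in the sense of distributions. Definition \ref{defn} makes sense for each $w\in\mathcal W$, and we write $\rho_h$ to show the dependence on $h$. Put $\|F\|_T:=\int_0^T\int_{\R^n}|F|e^{-|x|}\,dx\,dt$.

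\begin{theorem}\label{Char}
The set $\mathcal W$ is compact in $L^1_{\rm loc}$, and the following statements hold.
\begin{enumerate}
\item[(i)] For $w\in\mathcal W$ the limit $\mathcal U_wg:=\lim_{h\to0}w\rho_h$ exists in $L^\infty$, and $\|\mathcal U_wg-w\rho_h\|_\infty\le C_nh\,\Lip(g)$. The reference temperature $w$ of any closed set $K\subset\{t\ge0\}$ belongs to $\mathcal W$, and then $\mathcal U_wg=u$.
\item[(ii)] For $w,w'\in\mathcal W$ and $T>0$,
\[
\|\mathcal U_wg-\mathcal U_{w'}g\|_T\le C_{n,T}\,\big(\|g\|_\infty+\Lip(g)\big)\,\|w-w'\|_T^{1/3}.
\]
\item[(iii)] If $n\ge2$, every $w\in\mathcal W$ is the $L^1_{\rm loc}$ limit of the reference temperatures of a single moving ball, $K_j=\{|x-z_j(t)|\le a_j,\ t\ge0\}$, with Lipschitz centers $z_j$ and radii $a_j\to0$.
\end{enumerate}
\end{theorem}

Thus, for any sequence of clusters in $\{t\geq 0\}$, the temperatures converge for all $g$ if and only if they converge for $g=1$, and this happens along a subsequence. For $n\ge2$ the possible limits are exactly the operators $\mathcal U_w$, $w\in\mathcal W$. They are distinct because $\mathcal U_w1=w$. In this sense, the conductivities generated by moving cavities are exactly the squares of the functions in $\mathcal W$.

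The coefficient \eqref{def-q} requires the knowledge of $w$. Our last result replaces it by a sum of contributions of the individual cavities. Let $\zeta$ be an exponential time of mean $h^2$, independent of $B$, and put
\begin{equation}\label{def-p}
p(X):=\mathbb P\big(X_s\in K\ \textrm{for some } 0\le s<\zeta\big).
\end{equation}
This is the solution of the screened problem $(1+h^2L)p=0$ outside $K$, $p=1$ on $K$.

\begin{theorem}\label{Local}
Let $K=K^1\cup\dots\cup K^M$ with compact sets $K^j\subset\{t\ge0\}$, and let $p^j$ be the function \eqref{def-p} for $K^j$ alone. Put
\[
Q:=h^{-2}\sum_{j=1}^Mp^j,\qquad \eta:=\max_j\ \sup_{K^j}\ \sum_{i\ne j}p^i .
\]
Let $W$ be the bounded solution of $LW+QW=0$, $W(\cdot,0)=g$. Let $\omega$ be the supremum of $|W(x,t)-W(y,s)|$ over $|x-y|\le h$, $|t-s|\le h^2$ and $s,t\in[0,T]$. Then
\begin{equation}\label{local-est}
|u-(1-p)W|\le C_n\,\omega+\eta\,\|g\|_\infty\qquad\textrm{for } 0<t\le T.
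\end{equation}
In particular, let $n=3$, $a\le1/8$, $h=a^{1/3}$ and $K^j\subset\{|x-z_j(t)|\le a\}$, where the $z_j$ are Lipschitz on $\R$ with $|\dot z_j|\le a^{-1/3}$ and $|z_i(t)-z_j(t)|\ge a^{1/3}$ for $i\ne j$. Then the right-hand side of \eqref{local-est} is at most $C_T\,a^{1/3}(\|g\|_\infty+\Lip(g))$.
\end{theorem}

We add some comments on these statements.
\begin{enumerate}
\item Theorem \ref{Main} involves no scaling regime. The cavities may fill volumes, lie along surfaces or curves, touch, merge, appear, disappear or follow Brownian paths. The price is that $w$ must be computed or measured once. In case (B) this is one electrostatic problem, and $\sigma$ and $q$ are independent of time.

\item The last part of Theorem \ref{Local} extends the order $a^{1/3}$ of \cite{SW} to non-periodic cavities that deform and move rapidly. The potential $Q$ plays the role of the capacitance density there. In contrast with \cite[Corollary 1.3]{SW}, our $\sigma$ is not extended by $1$ outside the cluster, since such an extension creates a jump of the normal derivative.

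\item The term $\omega$ in \eqref{local-est} is needed. Let $K=A\times\{1\}$, where $A$ is a very fine mixture of density $1/2$ in a large region. At $t=1$ the temperature there is essentially halved, whereas $Q$ multiplies it by $e^{-1/2}$. The potential $q$ has no such defect.

\item We do not claim that the exponent in Theorem \ref{Char}(ii) is optimal. Also, for particular geometries the error in \eqref{main-est} can be smaller than $h$.
\end{enumerate}

The replacement of many small Dirichlet cavities by a potential goes back to Marchenko and Khruslov (see \cite{MK}), Kac \cite{Kac}, Rauch and Taylor \cite{RT}, and Cioranescu and Murat \cite{CM}. For arbitrary sets at rest, Dal Maso and Mosco \cite{DM} proved a compactness theorem, and Dal Maso and Garroni \cite{DG} recovered the limit from a single solution. Baxter, Chacon and Jain \cite{BCJ} obtained limits through the compactness of stopping times. That tool is not tied to cavities at rest, and we do not claim qualitative compactness by itself as new. These general results give no rate. Rates are known under structural assumptions, such as periodicity \cite{KP}, separation \cite{Bor} or independence \cite{Giu}. Recently Sato \cite{Sato} obtained optimal rates for arbitrary static perforations in the supercritical regime, where the solutions tend to zero. His introduction surveys the gap between the general and the quantitative theories. For moving particles, limit theorems exist for specific models, such as Brownian spheres \cite{LN}. To our knowledge, no error estimate valid for all clusters in all regimes was known, even for cavities at rest.

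Using one solution to define an effective potential is an idea of \cite{DG}, and also of the landscape theory \cite{ADFJM}. We take the conductivity form \eqref{eq-rho} from \cite{SW}. The error estimate needs two further ingredients. The first is the inequality
\[
\sqrt{w(x,t)\,w(y,t)}\ \Big|\frac uw(x,t)-\frac uw(y,t)\Big|\le\Lip(g)\,|x-y|,
\]
which holds for every cluster and takes the place of boundary regularity. It comes from a product bound for the positive and negative parts of a solution, of the type found by Alt, Caffarelli and Friedman \cite{ACF} and, for the heat equation, by Caffarelli \cite{Caf}. We prove the version we need by doubling the variables, a method used in \cite{IL,AC}. The second ingredient is a way of adding up the local errors. Each of them is of order $h$ times the larger of the two local absorptions, true and equivalent. At each point we propagate the error with the medium that absorbs more, so that the errors sum to $O(h)$.

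Section \ref{prelim} reduces the problem to smooth potentials. Sections \ref{two-point} and \ref{comparison} contain the two ingredients above and prove Theorem \ref{Main} and Corollary \ref{Cor}. Theorems \ref{Optimal}, \ref{Char} and \ref{Local} are proved in Sections \ref{sec-opt}, \ref{sec-char} and \ref{sec-local}.

\section{Preliminaries}\label{prelim}

The symbols $C$, $c$ and $\lesssim$ refer to constants depending only on $n$, unless a subscript shows otherwise. Convolutions are in space-time. For $X=(x,t)$ and $Y=(y,s)$ we put
\[
d(X,Y):=\big(|x-y|^2+2n|t-s|\big)^{1/2}.
\]
We often use the elementary bounds
\begin{equation}\label{gauss}
\Phi(x,t)\le(t'/t)^{n/2}\Phi(x,t')\quad(0<t\le t'),\qquad
t^{-1/2}|x|\Phi+t^{1/2}|\nabla\Phi|+t^2|\partial_t^2\Phi|\lesssim\Phi(x,2t).
\end{equation}

By the Markov property, $w(x,t)\le\int\Phi(x-y,s)w(y,t-s)dy$ for $s>0$. As $w\not\equiv0$, it follows that $\sigma>0$ everywhere. Also $|\nabla\sigma|\le\|\nabla\Gamma_h\|_{L^1}\lesssim1/h$. We have $\sigma(X)=\E\,w(X_\zeta)$, while $w(X)$ is the same expectation restricted to the paths that avoid $K$ before time $\zeta$. Hence
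\begin{equation}\label{sigma-w}
0\le\sigma-w\le p\lesssim e^{-c\,d(X,K)/h},
\end{equation}
the last bound being the exponential tail of $\sup_{s\le\zeta}d(X,X_s)$. In particular $0\le q\le h^{-2}$. For a potential $\mu$ we put $p:=1-\E\exp(-\int_0^\zeta\mu(X_s)ds)$, and again $0\le\sigma-w\le p$.

The Feynman--Kac formula reads
\[
V(X)=\E\Big[g(x+B_t)\,\sigma(x+B_t,0)\,e^{-\int_0^tq(X_s)ds}\Big].
\]
It gives $|\rho|\le\|g\|_\infty$. With dominated convergence it also gives, for fixed $h$,
\begin{equation}\label{continuity}
w_k\to w\ \textrm{ a.e.}\quad\Longrightarrow\quad\sigma_k\to\sigma,\ \ V_k\to V,\ \ \rho_k\to\rho\ \ \textrm{pointwise}.
\end{equation}

\begin{lemma}\label{approx}
If $K$ is compact, there are potentials $0\le\mu_k\in C_c^\infty(\R^{n+1})$ whose functions $w_k,u_k,p_k$ converge pointwise to $w,u,p$. If also $K\subset\{t\ge0\}$, the $\mu_k$ can be supported in $\{t>0\}$, the convergence then holding for $t>0$. Moreover, it suffices to prove Theorem \ref{Main} for potentials $0\le\mu\in C_c^\infty(\R^{n+1})$.
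\end{lemma}

{\bf Proof.} Take $\mu_k=k^5\chi_k$, where $\chi_k$ is a cutoff equal to $1$ within Euclidean distance $1/k$ of $K$ and to $0$ beyond distance $2/k$. A path that misses $K$ stays at a positive distance from it, so $\mu_k$ vanishes along it for large $k$. Almost every path is locally H\"older continuous of exponent $1/3$. If such a path meets $K$ at time $s_0$, then $\chi_k(X_s)=1$ for $|s-s_0|\le k^{-4}$ and large $k$, so the integral of $\mu_k$ along it tends to infinity. This proves the first claim. For the second, multiply $\mu_k$ by a cutoff equal to $0$ for $t\le k^{-5}$ and to $1$ for $t\ge2k^{-5}$. The same argument applies.

By \eqref{continuity}, the estimate \eqref{main-est} is preserved under pointwise limits of $(w,u)$. So it passes from smooth potentials to compact sets, and then to closed sets through $K\cap\{|X|\le k\}$. It passes to bounded potentials of compact support by mollification, since $\E\int_0^\infty|\mu_k-\mu|(X_s)ds=\Phi*|\mu_k-\mu|\to0$. Finally it passes to all bounded potentials by truncating the support. \hfill$\Box$

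\medskip
A parabolic rescaling reduces Theorem \ref{Main} to $h=1$, and by linearity we may assume $\Lip(g)\le1$. Until the end of Section \ref{end-proof} we therefore assume
\[
h=1,\qquad\Lip(g)\le1,\qquad0\le\mu\in C_c^\infty(\R^{n+1}).
\]
Then $w$, $\sigma$ and $q$ are smooth, and $w$ is bounded below by a positive number. We write $\Gamma:=\Gamma_1$ and introduce the operators
\[
NF(X):=\Gamma*F(X)=\E\,F(X_\zeta),\qquad SF(X):=\E\Big[F(X_\zeta)\,e^{-\int_0^\zeta\mu(X_s)ds}\Big],\qquad H:=N-S.
\]
Thus $N=(L+1)^{-1}$ and $S=(L+1+\mu)^{-1}$ on bounded functions. All three operators are given by nonnegative kernels $N(X,dY)$, $S(X,dY)$, $H(X,dY)$, carried by the past of $X$. The resolvent identity is $HF=S(\mu NF)$. We have
\begin{equation}\label{identities}
Sw=w,\qquad Nw=\sigma,\qquad Hw=q\sigma,\qquad H1=S\mu=p,\qquad\int d(X,Y)^2N(X,dY)=4n.
\end{equation}
Finally, $(L+1+\mu)p=\mu$ gives
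\begin{equation}\label{beta}
p=\Gamma*\beta,\qquad\beta:=\mu(1-p)\ge0.
\end{equation}

\section{Proof of Theorem \ref{Main}: a two-point inequality}\label{two-point}
 
Put $r:=u/w$ for $t\ge0$. We extend $r$ and $\rho$ to $t<0$ by $r=\rho=g(x)$.

\begin{prop}\label{twopoint}
For all $X,Y\in\R^{n+1}$ and for $\psi=r$ or $\psi=\rho$,
\begin{equation}\label{tp}
\sqrt{w(X)w(Y)}\ |\psi(X)-\psi(Y)|\le d(X,Y).
\end{equation}
\end{prop}

{\bf Proof.} We first treat $r$. For $\lambda\in\R$ let $\phi:=w\,(r-\lambda)$. This is a bounded solution of $L\phi+\mu\phi=0$ for $t>0$. We claim that its positive and negative parts satisfy
\begin{equation}\label{product}
\phi^+(X)\,\phi^-(Y)\le\tfrac14d(X,Y)^2.
\end{equation}
If $r(X)>r(Y)$, the choice $\lambda=(r(X)+r(Y))/2$ turns \eqref{product} into \eqref{tp}.

\smallskip
\emph{Nonpositive times.} Here $\phi^\pm\le(g-\lambda)^\pm$ because $w\le1$, and
\begin{equation}\label{initial}
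(g(x)-\lambda)^+(g(y)-\lambda)^-\le\tfrac14|g(x)-g(y)|^2\le\tfrac14|x-y|^2.
\end{equation}

\emph{Equal positive times.} Suppose that \eqref{product} fails for two points with the same $t>0$. On the set $\{t\ge0,\ \phi(x,t)>0>\phi(y,t)\}$ put $a:=\log\phi(x,t)$, $b:=\log(-\phi(y,t))$ and
\[
F(x,y,t):=a+b-2\log(|x-y|+\varepsilon)-\varepsilon t-\delta(|x|^2+|y|^2).
\]
We can fix $\varepsilon>0$ so that $\sup F>\log\frac14$ for all small $\delta>0$. Since $a$ and $b$ are bounded above, the supremum is attained. At a maximum point, $t>0$ by \eqref{initial}, and $x\ne y$ because the signs of $\phi$ differ. Also $\delta(|x|^2+|y|^2)$ is bounded independently of $\delta$, so $\delta|x|+\delta|y|=O(\sqrt\delta)$.

Let $e:=(x-y)/|x-y|$ and $j:=2/(|x-y|+\varepsilon)\le2/\varepsilon$. The first-order conditions are
\[
\partial_ta+\partial_tb=\varepsilon,\qquad\nabla_xa=je+2\delta x,\qquad\nabla_yb=-je+2\delta y.
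\]
The second derivative of $F$ in the direction $(e,-e)$ is nonpositive, which gives $a_{ee}+b_{ee}\le-2j^2+4\delta$. For a unit vector $\xi\perp e$, the direction $(\xi,\xi)$ leaves $x-y$ unchanged and gives $a_{\xi\xi}+b_{\xi\xi}\le4\delta$. Hence
\[
\Delta_xa+\Delta_yb\le-2j^2+4n\delta.
\]
Since $\mu\ge0$, we have $\partial_ta\le\Delta a+|\nabla a|^2$, and the same holds for $b$. Therefore
\[
\varepsilon\le-2j^2+4n\delta+|je+2\delta x|^2+|je-2\delta y|^2=O(\sqrt\delta),
\]
which is false for small $\delta$.

\smallskip
\emph{Different times.} The roles of $\phi^+$ and $\phi^-$ are symmetric, so we may assume $t>s$ and $t>0$. Put $s':=\max(s,0)$. The Feynman--Kac formula gives $\phi^+(x,t)\le\int\Phi(x-x',t-s')\phi^+(x',s')dx'$. Multiplying by $\phi^-(y,s)$ and using the previous two cases, we get
\[
\phi^+(X)\phi^-(Y)\le\tfrac14\int\Phi(x-x',t-s')\,|x'-y|^2dx'=\tfrac14\big(|x-y|^2+2n(t-s')\big)\le\tfrac14d(X,Y)^2.
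\]

This proves \eqref{tp} for $r$. The argument used only that the potential is nonnegative, smooth and bounded, and that $0<w\le1$ solves the equation. So it applies to $(q,\sigma,V)$ in place of $(\mu,w,u)$. This gives \eqref{tp} for $\rho$ with the weight $\sigma$, and $w\le\sigma$. \hfill$\Box$

\section{Proof of Theorem \ref{Main}: comparison of the two media}\label{comparison}

\subsection{Two integral equations for the error}

On all of $\R^{n+1}$ put
\[
u:=wr,\qquad v:=w\rho,\qquad z:=u-v,\qquad\widetilde S:=(1-q)N.
\]
Then $z$ is bounded and vanishes for $t\le0$. Both $S$ and $\widetilde S$ fix $w$, and their masses are $S1=1-p$ and $\widetilde S1=1-q$. We also need the weighted absorption probability
\[
\tilde p(X):=\int d(X,Y)^2H(X,dY).
\]

\begin{lemma}\label{equations}
For $t>0$ we have
\begin{equation}\label{two-eq}
z=Sz+(S-\widetilde S)v+R=\widetilde Sz+(S-\widetilde S)u+R,\qquad|R|\le2\sqrt{2n}\,e^{-t}.
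\end{equation}
Moreover, for $f=u$ and for $f=v$,
\begin{equation}\label{defect}
|(S-\widetilde S)f|\le\tfrac12q+4np+\tilde p.
\end{equation}
\end{lemma}

{\bf Proof.} The function $u-Su$ is bounded and is annihilated by $L+1+\mu$ for $t>0$. Since $Sw=w$, its value at $(x,0)$ is $\int w(Y)(g(x)-g(y))S((x,0),dY)$. This is at most $\E|B_\zeta|\le\sqrt{2n}$ in modulus, so $|u-Su|\le\sqrt{2n}\,e^{-t}$.

Similarly, $(L+1)V=(1-q)V=v$ for $t>0$, and $V-Nv$ equals $\int w(Y)(g(x)-g(y))N((x,0),dY)$ at $(x,0)$. Hence $|v-\widetilde Sv|=(1-q)|V-Nv|\le\sqrt{2n}\,e^{-t}$. Subtraction gives $z=Su-\widetilde Sv+R$, which is \eqref{two-eq}.

Now write $f=w\psi$ with $\psi=r$ or $\rho$. By \eqref{identities},
\[
(S-\widetilde S)f=qNf-Hf=\frac1\sigma\iint w(Y)w(Y')\big[\psi(Y')-\psi(Y)\big]H(X,dY)N(X,dY').
\]
Proposition \ref{twopoint} bounds the integrand by $\sqrt{w(Y)w(Y')}\,d(Y,Y')$. We use the Cauchy--Schwarz inequality and $d(Y,Y')^2\le2d(X,Y)^2+2d(X,Y')^2$ to get
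\[
|(S-\widetilde S)f|\le\frac{(Hw\cdot Nw)^{1/2}}{\sigma}\,(2\tilde p+8np)^{1/2}=\sqrt q\,(2\tilde p+8np)^{1/2}.
\]
This implies \eqref{defect}. \hfill$\Box$

\subsection{Construction of a barrier}

The ratio $\tilde p/p$ is not bounded, because a path can reach a distant cavity. We show that $\tilde p$ is nevertheless bounded by $Cp$ up to a term that can be absorbed in a barrier. For $\alpha>0$ put
\[
k_\alpha(x,t):=te^{-t}\Phi(x,\alpha t),\qquad\textrm{so that } k_1=\Gamma*\Gamma.
\]

\begin{lemma}\label{weighted}
We have $\tilde p\lesssim p+k_2*\beta$. Also,
\begin{equation}\label{first-hit}
\int d(X,Y)^2\mu(Y)S(X,dY)\le\tilde p(X).
\end{equation}
\end{lemma}

{\bf Proof.} Fix $X=(x,t)$ and let $f(y,s):=|y-x|^2+2n(t-s)$, which equals $d(X,Y)^2$ for $s\le t$. Then $Lf=-4n$ and $Nf=f+4n$. The resolvent identity gives
\[
\tilde p(X)=Hf(X)=S(\mu f)(X)+4np(X),
\]
and \eqref{first-hit} follows. By \eqref{beta}, $p$ and its derivatives decay exponentially. We compute
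\[
(L+1+\mu)(fp)=\mu f-4np-4(y-x)\cdot\nabla p.
\]
Apply $S$, evaluate at $X$, where $f=0$, and use $S\le N$. The result is
\[
S(\mu f)(X)\le4nNp(X)+4\big[(|x|\Gamma)*|\nabla p|\big](X),
\]
where $|x|\Gamma$ denotes $\Gamma$ multiplied by the modulus of its space variable. Here $Np=k_1*\beta\lesssim k_2*\beta$ and $|\nabla p|\le|\nabla\Gamma|*\beta$. By \eqref{gauss} and the semigroup property,
\[
(|x|\Gamma)*|\nabla\Gamma|\lesssim e^{-t}\Phi(x,2t)\int_0^t\sqrt{(t-s)/s}\;ds\lesssim k_2.
\]
This proves the first claim. \hfill$\Box$

\begin{lemma}\label{barrier}
There are a constant $C_0=C_0(n)$ and a function $\Theta$ with $|\Theta|\le C_0$ such that
\[
\tilde p\le(1-N)\Theta+C_0\,p.
\]
\end{lemma}

{\bf Proof.} Put $m:=k_2+2k_{1/2}-3k_1$ and $\Psi:=\Phi*m$. For $t>0$,
\[
\Psi(x,t)=\int_0^tse^{-s}\big[\Phi(x,t+s)+2\Phi(x,t-s/2)-3\Phi(x,t)\big]ds.
\]
The terms of order $0$ and $1$ in $s$ cancel in the bracket. By Taylor's formula and \eqref{gauss}, the bracket is $O(s^2t^{-2}\Phi(x,4t))$. Hence
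\begin{equation}\label{mPsi}
|m|+|\Psi|\lesssim\min(t,t^{-2})\,\Phi(x,4t).
\end{equation}
Since $\Gamma*\Phi=\Phi-\Gamma$, we have $\Gamma*(m+\Psi)=\Psi$. Define $\Theta_0:=(m+\Psi)*\beta-3p$. Using $k_1*\beta=Np$, we find
\[
(1-N)\Theta_0=m*\beta-3p+3Np=(k_2+2k_{1/2})*\beta-3p\ge k_2*\beta-3p.
\]
By Lemma \ref{weighted}, a multiple of $\Theta_0$ satisfies the required inequality. It remains to show $|\Theta_0|\lesssim1$.

Let $\tau>0$ and $0<\delta\le\min(1,\tau)$. By \eqref{beta} and $p\le1$,
\[
1\ge\int\Phi(x-y,8\tau)\,p(y,t-\tau)dy\ge e^{-1}\int_\tau^{\tau+\delta}\!\!\int\Phi(x-y,7\tau+s)\,\beta(y,t-s)\,dy\,ds.
\]
In this range $4\tau\le4s\le7\tau+s\le9\tau$. So \eqref{gauss} yields
\[
\int_\tau^{\tau+\delta}\!\!\int\Phi(x-y,4s)\,\beta(y,t-s)\,dy\,ds\lesssim1.
\]
Cover $(0,1]$ by dyadic intervals and $[1,\infty)$ by unit intervals. Then \eqref{mPsi} gives
\[
|(m+\Psi)*\beta|\lesssim\sum_{i\ge1}2^{-i}+\sum_{i\ge1}i^{-2}\lesssim1,
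\]
as required. \hfill$\Box$

\begin{prop}\label{maxprinciple}
Let $\mathcal M$ be a kernel with $0\le\mathcal M\le N$ and $\kappa:=1-\mathcal M1\ge p$. Let $F$ be bounded on $\{t\le T\}$, with $F\le0$ for $t\le0$ and
\[
F\le\mathcal MF+\kappa+\tilde p+e^{-t}\qquad\textrm{for } 0<t\le T.
\]
Then $F\le3C_0+2$ for $t\le T$.
\end{prop}

{\bf Proof.} Let $b:=\Theta+2C_0+1+\mathbf 1_{\{t>0\}}$, so that $C_0+1\le b\le3C_0+2$. For $t>0$ we have $(1-N)\mathbf 1_{\{t>0\}}=e^{-t}$. The kernel $N-\mathcal M$ is nonnegative and has mass $\kappa$. Therefore
\[
(1-\mathcal M)b=(1-N)b+(N-\mathcal M)b\ge\tilde p-C_0p+e^{-t}+(C_0+1)\kappa\ge\kappa+\tilde p+e^{-t}.
\]
Thus $F_1:=(F-b)^+$ satisfies $F_1\le\mathcal MF_1\le NF_1$ for $0<t\le T$, and it vanishes for $t\le0$. It follows that $\sup_{t\le T}F_1\le(1-e^{-T})\sup_{t\le T}F_1$, so $F_1=0$. \hfill$\Box$

\subsection{End of the proof of Theorem \ref{Main}}\label{end-proof}

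At each point we select the medium that absorbs more:
\[
\mathcal M(X,\cdot):=\begin{cases}S(X,\cdot)&\textrm{if } p(X)\ge q(X),\\ \widetilde S(X,\cdot)&\textrm{if } p(X)<q(X).\end{cases}
\]
Then $0\le\mathcal M\le N$ and $\kappa=1-\mathcal M1=\max(p,q)$. Use the first equation of \eqref{two-eq} where $p\ge q$ and the second one elsewhere. With \eqref{defect} we obtain
\[
|z|\le\mathcal M|z|+C\,(\kappa+\tilde p+e^{-t})\qquad\textrm{for } t>0.
\]
Proposition \ref{maxprinciple} applied to $|z|/C$ gives $|z|\le C(3C_0+2)$ for all times. This is \eqref{main-est}. \hfill$\Box$

\subsection{Proof of Corollary \ref{Cor}}

We return to a general $h\le1$. For $|x|\ge2$ we have $w\ge1-|x|^{2-n}\ge1/2$, and $|\nabla w|\lesssim1$ by interior estimates. By \eqref{sigma-w}, also $\sigma-w\lesssim h$ and $q\lesssim h$ there.

Let $\Phi_*:=\Phi(x-z^*,t)$. Let $\chi(x)$ be a cutoff equal to $1$ for $|x-z^*|\le1/2$ and to $0$ for $|x-z^*|\ge1$. Put $F:=2\nabla\chi\cdot\nabla\Phi_*+\Phi_*\Delta\chi$ and $f:=F/w$. The norms of $F(\cdot,s)$ and $f(\cdot,s)$ in $W^{1,\infty}$ are $O((1+s)^{-n/2})$, and this is integrable in $s$.

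The functions $w,\sigma,q$ do not depend on the choice of the initial time. Let $u^s$, $V^s$, $\rho^s$ be the solutions started at time $s$ with $g=f(\cdot,s)$, and put $V:=\int_0^tV^sds$. By Duhamel's formula, $G_K=\chi\Phi_*+\int_0^tu^sds$. Theorem \ref{Main} and $|V^s-w\rho^s|\le(\sigma-w)\|f(\cdot,s)\|_\infty$ give
\[
|G_K-\chi\Phi_*-V|\lesssim h\qquad\textrm{for } |x|\ge2.
\]
On the other hand, $(L+q)V=F\sigma/w$ and $(L+q)(G_q-\chi\Phi_*)=F-q\chi\Phi_*$, both with zero initial values. Hence
\[
|G_q-\chi\Phi_*-V|\lesssim h\,\Phi*(|F|+\Phi_*)\lesssim h\,(1+t\Phi_*).
\]
Since $t\Phi_*\lesssim1$ for $|x-z^*|\ge1$, the corollary follows. \hfill$\Box$

\section{Proof of Theorem \ref{Optimal}}\label{sec-opt}

Let $x_\pm:=\pm he_1$, and let $P_s$ be the heat semigroup. By odd reflection, $u_\pm(x_\pm,t)\ge c_1h$ for $1\le t\le2$, while $u_\mp(x_\pm,t)=0$. Suppose that both errors are at most $\varepsilon h$, with $0<\varepsilon\le c_1/2$. At $(x_\pm,t)$ we then have $|\theta|V_\pm\ge c_1h/2$ and $|\theta|V_\mp\le\varepsilon h$. Hence
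\begin{equation}\label{sep}
V_\mp(x_\pm,t)\le(2\varepsilon/c_1)\,V_\pm(x_\pm,t),\qquad1\le t\le2.
\end{equation}

A bounded potential cannot separate the two sides so well. Since $0\le q\le h^{-2}$, we have
\[
V_\pm(\cdot,t+h^2)\ge e^{-2}P_{2h^2}V_\pm(\cdot,t-h^2),\qquad V_\pm(\cdot,t)\le P_{h^2}V_\pm(\cdot,t-h^2).
\]
Also $\Phi(y-x_\mp,2h^2)\ge c\,\Phi(y-x_\pm,h^2)$ for all $y$. Therefore $V_\pm(x_\mp,t+h^2)\ge c_2V_\pm(x_\pm,t)$.

Combine this with \eqref{sep} at time $t+h^2$. The function $m(t):=V_+(x_+,t)+V_-(x_-,t)$ satisfies
\[
m(t+h^2)\ge A\,m(t)\quad\textrm{for } 1\le t\le2-h^2,\qquad A:=\frac{c_1c_2}{2\varepsilon}.
\]
Moreover $m\le2$, and $m(1)\ge c_3e^{-1/h^2}$ because $V_\pm(\cdot,1)\ge e^{-1/h^2}P_1g_\pm$. If $A\geq1$, iterating $\lfloor h^{-2}\rfloor\ge h^{-2}/2$ times gives $(\sqrt A/e)^{1/h^2}\le2/c_3$. This is false when $\sqrt A/e>\max(1,2/c_3)$. So $\varepsilon$ is bounded below by a constant depending only on $n$. \hfill$\Box$

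\section{Proof of Theorem \ref{Char}}\label{sec-char}

\subsection{Compactness and the limit operator}

The weight $\varpi(x):=e^{-\sqrt{1+|x|^2}}$ is comparable to $e^{-|x|}$. It satisfies $|\Delta\varpi|\lesssim\varpi$, and hence $P_s\varpi\le e^{Cs}\varpi$.

Let $w\in\mathcal W$. Then $\nu:=-Lw$ is a nonnegative measure carried by $\{t\ge0\}$. Testing with $\varpi$ times a cutoff in time gives $\int_{\{t\le T\}}\varpi\,d\nu\le C_T$. Since $\sigma_h-w=h^2\Gamma_h*\nu$, we get
\begin{equation}\label{L1}
\sigma_h\ge w,\qquad\|\sigma_h-w\|_T\le C_Th^2.
\end{equation}
For fixed $h$, the functions $\Gamma_h*w$, $w\in\mathcal W$, are bounded and equicontinuous, because $\Gamma_h\in L^1$. So $\mathcal W$ is precompact in $L^1_{\rm loc}$, and it is clearly closed.

We prove (i). The function $\sigma_\varepsilon$ equals $1$ for $t\le0$ and solves $L\sigma_\varepsilon+q_\varepsilon\sigma_\varepsilon=0$. So it is the reference temperature of the bounded potential $q_\varepsilon$, and $V_\varepsilon$ is the corresponding temperature with data $g$. Theorem \ref{Main} for this potential gives
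\[
\big|V_\varepsilon-\sigma_\varepsilon\,\rho_h[\sigma_\varepsilon]\big|\le C_nh\,\Lip(g),
\]
where $\rho_h[\sigma_\varepsilon]$ is built from $\sigma_\varepsilon$ in place of $w$. Apply this at two scales $h$ and $h'$, and subtract. Then let $\varepsilon\to0$ along a sequence for which $\sigma_\varepsilon\to w$ a.e. By \eqref{continuity},
\[
|w\rho_h-w\rho_{h'}|\le C_n(h+h')\,\Lip(g)\quad\textrm{a.e.}
\]
This gives the limit and the estimate. If $w$ comes from a closed set $K\subset\{t\ge0\}$, then $Lw\le0$ by the approximations in Lemma \ref{approx}, and $\mathcal U_wg=u$ by Theorem \ref{Main}.

\subsection{Stability}

Normalize $\|g\|_\infty+\Lip(g)\le1$, put $\delta:=\|w-w'\|_T$, and let $h\le1$. Primes denote the quantities built from $w'$. By (i) and \eqref{L1},
\[
\|\mathcal U_wg-V\|_T+\|\mathcal U_{w'}g-V'\|_T\le C_Th.
\]
The difference $V-V'$ vanishes at $t=0$ and solves $(L+q')(V-V')=(q'-q)V$. We have $|V|\le\sigma$ and
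\[
h^2(q'-q)\sigma=w-w'+\frac{w'}{\sigma'}(\sigma'-\sigma).
\]
Therefore $|V-V'|\le h^{-2}\Phi*(|w-w'|+\Gamma_h*|w-w'|)$, and so $\|V-V'\|_T\le C_Th^{-2}\delta$. If $\delta=0$, let $h\to0$. Otherwise take $h=\min(1,\delta^{1/3})$ and note that $\delta\le C_T$. This proves (ii).

\subsection{Generation of every medium by one ball}

Let $\mathcal R\subset\mathcal W$ be the set of functions with the property in (iii). It is closed, by a diagonal argument.

\emph{Step 1.} Let $K=\bigcup_{k=1}^lA_k\times\{t_k\}$, where $0<t_1<\dots<t_l$ and each $A_k$ is a finite union of closed cubes. Let $\Lambda_k$ be a finite union of segments joining the origin to these cubes. Take a ball of radius $a$ centered at the origin, except during the intervals $[t_k,t_k+a^3]$. During such an interval its center runs along a closed polygonal curve in $A_k\cup\Lambda_k$ that passes within $a/2$ of every point of $A_k$.

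Fix $X$ with $x\ne0$ and $t\ne t_k$ for all $k$. Since $n\ge2$, almost every path from $X$ avoids $\{x=0\}$ and the sets $\Lambda_k\times\{t_k\}$. If such a path misses $K$, then by compactness it misses the moving ball for small $a$. If it meets $A_k\times\{t_k\}$, then it meets the ball for small $a$, because a Brownian path moves by $o(a)$ in time $a^3$. So the reference temperature of $K$ belongs to $\mathcal R$.

\emph{Step 2.} Let $m_k:\R^n\to[0,1]$ be continuous and equal to $1$ outside a bounded set. Choose the $A_k$ so that $1-\mathbf 1_{A_k}\rightharpoonup m_k$ weakly-$*$ in $L^\infty$. The tensor products then converge weakly-$*$, and the vector $(x+B_{t-t_k})_{t_k<t}$ has a density. Hence the function $\E\prod_{t_k<t}m_k(x+B_{t-t_k})$ belongs to $\mathcal R$.

\emph{Step 3.} For $0\le\mu\in C_c(\{t>0\})$ take $t_k=k\delta$ and $m_k=e^{-\delta\mu(\cdot,t_k)}$. As $\delta\to0$, the Riemann sums converge along each path, so the reference temperature of $\mu$ is in $\mathcal R$. By approximation, the same holds for every bounded potential $\mu\ge0$ that vanishes for $t<0$. In particular $\sigma_h\in\mathcal R$ for every $w\in\mathcal W$. By \eqref{L1}, $w\in\mathcal R$. \hfill$\Box$

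\section{Proof of Theorem \ref{Local}}\label{sec-local}

\subsection{The general estimate}

We rescale to $h=1$. The sum $Q=\sum p^j$ is the expected number of sets $K^j$ met before time $\zeta$. At its first meeting with $K$, the path lies in some $K^j$. By the strong Markov property and the lack of memory of $\zeta$, the expected number of other sets that it meets is then at most $\eta$. Hence
\begin{equation}\label{bonf}
0\le Q-p\le\eta p.
\end{equation}

Let $\mu$ be one of the potentials of Lemma \ref{approx}, supported in $\{t>0\}$. Denote its functions by $u_\mu$, $p_\mu$, $\tilde p_\mu$, and keep $Q$ and $W$ fixed. We have $(L+\mu)(u_\mu-W)=(Q-\mu)W$ with zero initial value. So $z:=u_\mu-(1-p_\mu)W$, extended by zero to $t\le0$, satisfies
\[
z-Sz=\big[p_\mu W-S(\mu W)\big]+S\big((Q-p_\mu)W\big).
\]
A chain of unit steps gives $|W(X)-W(Y)|\le\omega\,(2+d(X,Y)^2)$ for times in $[0,T]$. Since $p_\mu=S\mu$, the estimate \eqref{first-hit} bounds the bracket by $\omega(2p_\mu+\tilde p_\mu)$.

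For a bounded function $F$ vanishing for $t<0$, let $\mathcal GF$ solve $(L+\mu)\mathcal GF=F$ with zero initial value. Then $\mathcal GF=S\mathcal GF+SF$. As $|W|\le\|g\|_\infty$, the function $F_0:=|z|-\|g\|_\infty\,\mathcal G|Q-p_\mu|$ satisfies
\[
F_0\le SF_0+\omega\,(2p_\mu+\tilde p_\mu)\qquad\textrm{for } 0<t\le T.
\]
Proposition \ref{maxprinciple} with $\mathcal M=S$ gives $F_0\le C\omega$.

Finally, $(L+\mu)(1-p_\mu)=p_\mu$, so $\mathcal Gp_\mu\le1$. With \eqref{bonf} this gives
\[
\mathcal G|Q-p_\mu|\le\eta+(1+\eta)\,\Phi*|p-p_\mu|.
\]
The last term tends to zero along the sequence of Lemma \ref{approx}, and \eqref{local-est} follows.

\subsection{Small separated cavities}

Now let $n=3$ and $a=h^3$, in the original variables. Consider the potential of a moving point source,
\[
\pi_j(x,t):=a\int_0^\infty e^{-s/h^2}\,\Phi(x-z_j(t-s),s)\,ds.
\]
It is excessive for the process $X_s$ killed at time $\zeta$. The range $a^2\le s\le2a^2$ shows that $\pi_j\ge c$ on $K^j$. Hence $p^j\lesssim\pi_j$. With $r_j:=|x-z_j(t)|$ we have $|x-z_j(t-s)|^2\ge r_j^2/2-s^2/h^2$, and so
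\[
p^j(x,t)\lesssim\frac a{r_j}\,e^{-cr_j/h}.
\]
The centers are $h$-separated and $a\le h/4$. Summing over them, we obtain
\[
\eta\lesssim a/h=h^2,\qquad Q\lesssim1+\frac h{\min_jr_j},\qquad\int\Phi(x-y,s)\,Q(y,t')\,dy\lesssim1+\frac h{\sqrt s},
\]
uniformly in $x$ and $t'$.

Write $W=P_tg-\Phi*(QW)$. The first term contributes at most $Ch\,\Lip(g)$ to $\omega$. In the second term, time lags $s\le2h^2$ contribute
\[
C\|g\|_\infty\int_0^{2h^2}(1+h/\sqrt s)\,ds\lesssim h^2\|g\|_\infty.
\]
For the longer lags we use
\[
|\Phi(x+\xi,s+\tau)-\Phi(x,s)|\lesssim hs^{-1/2}\Phi(x,4s)\qquad(s\ge h^2,\ |\xi|\le h,\ 0\le\tau\le h^2),
\]
and they contribute at most $Ch\sqrt T\,\|g\|_\infty$. Thus $\omega\le C_Th\,(\|g\|_\infty+\Lip(g))$, which is the last assertion of the theorem. \hfill$\Box$

\end{document}
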